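# A short proof of the equality $I^2=QI$ in Buchsbaum rings of multiplicity two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(A,\mathfrak m)$ be a Buchsbaum local ring of multiplicity two and positive depth. Goto and Sakurai proved that $I=Q:\mathfrak m$ satisfies $I^2=QI$ for every parameter ideal $Q$. We give a short proof, in which their case analysis is replaced by the fact that a single module is cyclic. The argument also applies to certain rings of arbitrarily large multiplicity.

## 1. Introduction.

Consider a parameter ideal $Q$ of a $d$-dimensional Noetherian local ring $(A,\mathfrak m)$, together with its socle ideal $I=Q:\mathfrak m$. Our subject is the equality $I^2=QI$. Corso and Polini [CP, Theorem 2.2], extending [CPV], proved it for Cohen–Macaulay rings that are not regular. Goto and Sakurai showed in [GSa1] that it can fail in Buchsbaum rings of any multiplicity $\mathrm e(A)\ge 3$. For multiplicity two they obtained the following result, of which we give a new proof.

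**Theorem (1.1)** ([GSa2, Theorem (1.1)]). *If $A$ is a Buchsbaum local ring with $\mathrm e(A)=2$ and $\operatorname{depth}A>0$, then for every parameter ideal $Q$ the ideal $I=Q:\mathfrak m$ satisfies $I^2=QI$.*

The only earlier proof known to us is that of [GSa2]. It quotes the Cohen–Macaulay case from [CP], and otherwise passes to the Cohen–Macaulayfication $B$ of $A$. Three separate results then treat the cases where $B$ is local with the same residue field, local with a larger residue field, or not local. These split further, according to the length of $I/Q$ and to whether certain extensions of $Q$ are integrally closed. The ingredients include a formula for the largest possible length of $I/Q$ [GSu], a theorem for the ideals attaining that length [GSa1, Theorem (3.9)], and the classification of integrally closed parameter ideals [G3].

We need neither these case distinctions nor these three ingredients. When $A$ is not Cohen–Macaulay and has infinite residue field, a length count shows that $\mathfrak m$ is an ideal of $B$ *generated by a regular sequence*. Hence, for $J=QB:_B\mathfrak m$, the $B$-module $J/QB$ is cyclic. As $I$ lies between $QB$ and $J$, we get $I=QB+\mathfrak bJ$ for some ideal $\mathfrak b$ of $B$. A comparison of coefficients gives $IJ=QJ$, and so
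$$I^2=QI+\mathfrak bJI=QI+Q\,\mathfrak bJ=QI .$$

The use of $B$, and the observation that $I$ is an ideal of $B$, come from [GSa2]. The equality $\mathfrak mI=\mathfrak mQ$, which we reprove, is due to [CP] and [GSa1]. The comparison of coefficients is that of [CP, Theorem 2.2], carried out in $B$. That the colon of two nested complete intersections of the same height is cyclic modulo the smaller one is classical in linkage theory. Our contribution is to apply this fact to $QB\subseteq\mathfrak m$ and so pass from $IJ=QJ$ to $I^2=QI$.

Section 2 contains the preliminaries, Section 3 the proof, and Section 4 some examples. Beyond textbook facts, the proof uses only Goto's computation of the local cohomology of $A$ (Theorem (2.3)), which is also the starting point of [GSa2]. To keep the paper self-contained, we prove that result too, in an appendix.

## 2. Preliminaries.

Throughout, $(A,\mathfrak m)$ is a Noetherian local ring of dimension $d\ge1$, $Q$ is a parameter ideal, and $I=Q:_A\mathfrak m$. We write $\ell$ for length over $A$ and $\mathrm e_{\mathfrak q}(M)$ for the multiplicity of $M$ with respect to $\mathfrak q$. We put $\mathrm e(A)=\mathrm e_{\mathfrak m}(A)$ and $h^i(A)=\ell(\mathrm H^i_{\mathfrak m}(A))$. If $A$ is Buchsbaum and $i<d$, then $\mathrm H^i_{\mathfrak m}(A)$ has finite length and is killed by $\mathfrak m$ [SV, Chap. I].

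We use two standard properties of an ideal $\mathfrak a$ generated by a regular sequence $a_1,\dots,a_d$ in a ring $B$ [BH, Theorem 1.1.8 and Lemma 1.2.4].

- **(R1)** If $y_i\in B$ and $\sum a_iy_i\in\mathfrak a^2$, then every $y_i$ lies in $\mathfrak a$.
- **(R2)** If $N$ is a $B$-module with $\mathfrak aN=0$, then $\operatorname{Hom}_B(N,B/\mathfrak a)\cong\operatorname{Ext}^d_B(N,B)$.

**Lemma (2.1)** (cf. [GSa1, Lemma (2.2)]). *If $\mathrm e(A)>1$, then $\mathfrak mI=\mathfrak mQ$.*

*Proof.* Otherwise $tz\in Q\setminus\mathfrak mQ$ for some $t\in\mathfrak m$ and $z\in I$, and we can write $Q=(a_1,\dots,a_{d-1},tz)$. Put $R=A/(a_1,\dots,a_{d-1})$ and $M=zR$. Then $\dim R=1$, the module $R/M$ has finite length, and $\mathfrak mM\subseteq QR=tM$. Since $M$ is cyclic, $\ell(M/tM)\le1$. Factoring out part of a system of parameters cannot lower its multiplicity [BH, Section 4.7], so
$$\mathrm e(A)\le \mathrm e_{(a_1,\dots,a_{d-1},t)}(A)\le \mathrm e_{(t)}(R)=\mathrm e_{(t)}(M)\le\ell(M/tM)\le1 .$$
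This is a contradiction. ∎

Next we recall the usual construction of $B$ as an ideal transform (cf. [G1]).

**Lemma (2.2).** *Let $A$ be Buchsbaum with $d\ge2$ and $\operatorname{depth}A>0$. There is a module-finite ring extension $A\subseteq B$ such that*
$$\mathfrak mB=\mathfrak m,\qquad \ell(B/A)=h^1(A),\qquad \operatorname{depth}_AB\ge2,\qquad \mathrm H^i_{\mathfrak m}(B)\cong\mathrm H^i_{\mathfrak m}(A)\ \ (i\ge2).$$

*Proof.* Let $F$ be the total ring of fractions of $A$, and let $B$ be its subring $\bigcup_n(A:_F\mathfrak m^n)$. As $\mathfrak m$ contains a unit of $F$, all $\mathrm H^i_{\mathfrak m}(F)$ vanish. Hence $\mathrm H^0_{\mathfrak m}(B)=0$ and
$$B/A=\mathrm H^0_{\mathfrak m}(F/A)\cong\mathrm H^1_{\mathfrak m}(A),\qquad \mathrm H^1_{\mathfrak m}(B)\cong\mathrm H^0_{\mathfrak m}(F/B)=0 .$$
In particular $B/A$ has finite length, which gives the finiteness of $B$ and the isomorphisms for $i\ge2$. Since $\mathfrak m$ kills $B/A$, the ideal $\mathfrak mB$ lies in $A$. It does not contain $1$, by Nakayama's lemma, so it equals $\mathfrak m$. ∎

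**Theorem (2.3)** (Goto [G2, Theorem 1.1]; see also the Appendix). *Let $A$ be Buchsbaum with $d\ge2$, $\operatorname{depth}A>0$ and $\mathrm e(A)=2$. Then $h^1(A)\le1$, and $h^i(A)=0$ for $2\le i<d$.*

## 3. Proof of Theorem (1.1).

The main step does not require the multiplicity to be two.

**Proposition (3.1).** *Assume that $\mathrm e(A)>1$. Let $A\subseteq B$ be a module-finite ring extension with $\operatorname{depth}_AB=d$ and $\mathfrak mB=\mathfrak m$, and put $J=QB:_B\mathfrak m$. Then:*

1. *$IJ=QJ$.*
2. *If the $B$-module $J/QB$ is cyclic, then $I^2=QI$.*
3. *If $\mathfrak m=\mathfrak qB$ for some parameter ideal $\mathfrak q$ of $A$, then $J/QB$ is cyclic.*

*Proof.* Every system of parameters of $A$ is a regular sequence in $B$. Write $Q=(a_1,\dots,a_d)$.

(1) Let $w\in IJ$. By Lemma (2.1),
$$\mathfrak mw\subseteq\mathfrak mIJ=Q\,\mathfrak mJ\subseteq Q^2B .$$
In particular $a_1w\in Q^2B$, so $w\in QB$ by (R1). Write $w=\sum a_iy_i$ with $y_i\in B$. For each $t\in\mathfrak m$ we have $\sum a_i(ty_i)\in Q^2B$, so $ty_i\in QB$, again by (R1). Thus every $y_i$ lies in $J$, and $w\in QJ$.

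(2) Since $\mathrm e(A)>1$, we have $Q\ne\mathfrak m$, so $I\subseteq\mathfrak m$. Then $IB\subseteq\mathfrak mB\subseteq A$ and $\mathfrak m\cdot IB=\mathfrak mI\subseteq Q$, whence $IB=I$. Thus $I/QB$ is a $B$-submodule of the cyclic module $J/QB$. Consequently $I=QB+\mathfrak bJ$ for some ideal $\mathfrak b$ of $B$. Using (1) and $\mathfrak bJ\subseteq I$, we obtain
$$I^2=QI+\mathfrak b\,IJ=QI+Q\,\mathfrak bJ=QI .$$

(3) Apply (R2) with $N=B/\mathfrak m$, first to $QB$ and then to $\mathfrak qB=\mathfrak m$:
$$J/QB\cong\operatorname{Hom}_B(B/\mathfrak m,B/QB)\cong\operatorname{Ext}^d_B(B/\mathfrak m,B)\cong\operatorname{Hom}_B(B/\mathfrak m,B/\mathfrak m)\cong B/\mathfrak m .\qquad ∎$$

*Proof of Theorem (1.1).* If $A$ is Cohen–Macaulay, apply Proposition (3.1)(1) with $B=A$, so that $J=I$.

Otherwise $d\ge2$. The faithfully flat extension $A\to A[X]_{\mathfrak mA[X]}$ preserves the hypotheses [SV, Chap. I] and commutes with forming $Q:\mathfrak m$. We may therefore assume that $A/\mathfrak m$ is infinite, and choose a parameter ideal $\mathfrak q$ that is a reduction of $\mathfrak m$.

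Let $B$ be as in Lemma (2.2). Since $A$ is not Cohen–Macaulay, Theorem (2.3) gives $\ell(B/A)=1$ and $\operatorname{depth}_AB=d$. Hence
$$\ell(B/\mathfrak qB)=\mathrm e_{\mathfrak q}(B)=\mathrm e_{\mathfrak q}(A)=2=\ell(B/\mathfrak m).$$
As $\mathfrak qB\subseteq\mathfrak mB=\mathfrak m$, this forces $\mathfrak qB=\mathfrak m$. Parts (3) and (2) of Proposition (3.1) now give $I^2=QI$. ∎

## 4. Examples.

Proposition (3.1) applies to rings of every multiplicity greater than one.

**Example (4.1).** Let $C$ be any commutative algebra of finite dimension $n\ge2$ over a field $k$, and let $d\ge2$. Put
$$B=C[[X_1,\dots,X_d]],\qquad \mathfrak m=(X_1,\dots,X_d)B,\qquad A=k+\mathfrak m .$$
Then $\mathrm e(A)=n$, and $I^2=QI$ for every parameter ideal $Q$ of $A$.

*Proof.* The ring $B$ is finite and free over $k[[X_1,\dots,X_d]]\subseteq A$. Hence the local ring $(A,\mathfrak m)$ is Noetherian of dimension $d$, and $\operatorname{depth}_AB=d$. For $\mathfrak q=(X_1,\dots,X_d)A$ we have $\mathfrak m=\mathfrak qB$ and $\mathfrak m^2=\mathfrak q\mathfrak m$. As $B/A$ has finite length, $\mathrm e(A)=\mathrm e_{\mathfrak q}(B)=\ell(B/\mathfrak m)=n$. Now apply Proposition (3.1). ∎

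When $C$ is a field, this is [GSa2, Example (2.8)]. When $n=2$, the algebra $C$ is $k[\varepsilon]/(\varepsilon^2)$, a quadratic field extension of $k$, or $k\times k$. These possibilities fall respectively under the three cases of the proof in [GSa2].

The next example shows that $I$ need not equal $QB$ or $J$, so that part (1) of Proposition (3.1) does not by itself finish the proof.

**Example (4.2).** Take $C=k\times k$ and $d=2$. Then $B=k[[x,y]]\times k[[u,v]]$ and $\mathfrak m=(x,y)\times(u,v)$. For $Q=(x^2+u,\ y^2+v)$ we have
$$QB=(x^2,y^2)\times(u,v),\qquad J=(x,y)^2\times k[[u,v]].$$
The element $xy$ lies in $I\setminus QB$, because $x^2y=y(x^2+u)$, $xy^2=x(y^2+v)$ and $xyu=xyv=0$. The idempotent $(0,1)$ lies in $J$ but not in $A$. Hence $QB\subsetneq I\subsetneq J$.

## Appendix. A proof of Goto's theorem.

A reader who accepts Theorem (2.3) from [G2], as [GSa2] does, may skip this appendix. We use the following basic facts about a Buchsbaum ring $A$ and any parameter ideal $\mathfrak q=(x_1,\dots,x_d)$ [SV, Chap. I].

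- (a) $(x_1,\dots,x_{i-1}):x_i=(x_1,\dots,x_{i-1}):\mathfrak m$ for all $i$.
- (b) $\ell(A/\mathfrak q)-\mathrm e_{\mathfrak q}(A)=\sum_{i<d}\binom{d-1}{i}h^i(A)$.
- (c) The rings $A/(x_1)$ and $A/\mathrm H^0_{\mathfrak m}(A)$ are Buchsbaum.

*Proof of Theorem (2.3).* We may assume that $A/\mathfrak m$ is infinite, and take $\mathfrak q$ to be a reduction of $\mathfrak m$. We argue by induction on $d$. If $d=2$, the ring $B$ of Lemma (2.2) is a Cohen–Macaulay $A$-module, so
$$2=\ell(B/\mathfrak qB)\ge\ell(B/\mathfrak m)=1+h^1(A).$$

Let $d\ge3$. By (a), $x_1$ is a non-zerodivisor, so $A'=A/(x_1)$ has multiplicity two. Since $x_1$ kills $\mathrm H^i_{\mathfrak m}(A)$ for $i<d$, we have $h^i(A')=h^i(A)+h^{i+1}(A)$ for $i\le d-2$. The induction hypothesis, applied to $A'/\mathrm H^0_{\mathfrak m}(A')$, gives
$$h^1(A)+h^2(A)\le1,\qquad h^i(A)+h^{i+1}(A)=0\quad(2\le i\le d-2).$$

It remains to exclude the case $d=3$, $h^1(A)=0$, $h^2(A)=1$. In that case $\operatorname{depth}A=2$, so by (a) any two members of a system of parameters form a regular sequence. Also $\ell(\mathfrak m/\mathfrak q)=2$ by (b).

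Consider a relation $c_1x_1+c_2x_2+c_3x_3=0$. By (a), each $c_i$ lies in $\mathfrak q:\mathfrak m$. The vector space $(\mathfrak q:\mathfrak m)/\mathfrak q\subseteq\mathfrak m/\mathfrak q$ has dimension at most two. After an invertible linear change of the $x_i$, we may therefore assume that $c_3\in\mathfrak q$. Subtracting Koszul relations, we arrange that $c_3=rx_3$ with $r\in A$. Then
$$r\in(x_1,x_2):x_3^2=(x_1,x_2):\mathfrak m,$$
so $c_3\in(x_1,x_2)$, and subtracting further Koszul relations makes $c_3=0$. What is left is a Koszul relation, because $x_1,x_2$ is a regular sequence. Thus the first Koszul homology of $x_1,x_2,x_3$ vanishes, which contradicts $\operatorname{depth}A=2$. ∎
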